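\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{Thurston's Inequalities for Circle Packings on Infinite Triangulations in Hyperbolic Background Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed triangulated surface, one system of linear inequalities describes both the cone angles and the total geodesic curvatures of hyperbolic circle packings. We determine the infinite triangulations on which this remains true. All data satisfying the inequalities with a uniform gap are realized if and only if the triangulation is supramenable. In bounded degree, the uniform version of this property is equivalent to the full parametrization theorem. The realization is then unique without any condition at infinity, and the combinatorial Ricci flow converges to it from every positive initial value. On a non-supramenable triangulation of bounded degree, uniqueness fails and the realizable set is not convex. For unimodular random data we obtain a necessary and sufficient condition that requires neither a gap nor amenability.
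\end{abstract}

\section{Introduction}
\subsection{Background}
A basic question about circle packings is which curvatures they can have. On a closed triangulated surface the answer goes back to Thurston \cite{Th}. The cone angles of hyperbolic circle packings fill a convex polytope, with one inequality for each set of vertices, and they determine the packing. Chow-Luo \cite{CL} found the packing as the limit of the combinatorial Ricci flow, and Takatsu \cite{Ta} studied the flow when some inequalities become equalities. Following work of Nie \cite{Nie} in spherical geometry, Ba-Hu-Sun \cite{BHS} prescribed total geodesic curvatures instead of cone angles, allowed horocycles and hypercycles, and obtained the same polytope. Hu-Lu-Tan-Zhong-Zhou \cite{HLTZZ} extended this parametrization, and the convergence of the flow, to degenerated packings in which some circles are geodesics.

On infinite triangulations, packings without cone points were studied by He-Schramm \cite{HS} and He \cite{He}. Much less is known for prescribed curvature. Ge-Hua-Zhou \cite{GHZ} introduced the flow on infinite disk triangulations. They proved convergence in hyperbolic background geometry from initial values of non-positive curvature, and realized certain cone angles. The closest work to ours is that of Zhao-Zhou \cite{ZZ}, who ask which total geodesic curvatures occur on an infinite cell decomposition. They prove convergence of the flow for initial values whose curvature lies on one side of the target (on one of the two sides under a further hypothesis). They also give sufficient conditions for existence. One of these is a strengthened form of the finite inequalities, on a class of decompositions with bounded degree and polynomial growth.

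It remains to find out how far the finite theorem extends, when the packing is unique, and what the flow does from general initial values. We answer these questions for tangential packings, treating cone angles and total geodesic curvatures together.

\subsection{Generalized hyperbolic circle packing and realization problem}
Let $G$ be a locally finite simplicial triangulation of a connected surface without boundary, compact or not. Its vertices and faces form sets $V$ and $F$, and we identify a face with its three vertices. We write $d_v\ge3$ for the degree of $v$, $N_R(v)$ for the combinatorial ball of radius $R$, and $F_I$ for the set of faces meeting $I\subset V$. For finite $I$,
\[ |I|\le |F_I|\le \sum_{v\in I}d_v\le 3|F_I| . \]

A \emph{packing} is a vector $k\in[0,\infty)^V$. We fix $a\in\{0,1\}$ and give the circle at $v$ the geodesic curvature $\kappa_v=\sqrt{k_v^2+a}$. The \emph{curvature} $\Phi(k)=(\Phi_v(k))_{v\in V}$ has the following meaning.
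\begin{itemize}
\item If $a=0$, then $\Phi_v(k)$ is the total geodesic curvature of the generalized circle at $v$, as in \cite{BHS,HLTZZ,ZZ}. The value $k_v=0$ gives a geodesic.
\item If $a=1$, then $k_v=1/\sinh r_v$, where $r_v$ is the radius, and $\Phi_v(k)$ is the cone angle, as in \cite{Th,CL,GHZ}. The value $k_v=0$ gives a cusp.
\end{itemize}
All our results hold for both values of $a$. A vector $T\in[0,\infty)^V$ is \emph{realizable} if $T=\Phi(k)$ for some packing $k$. Let $\Omega_k$ be the set of \emph{bounded} packings, those with $\sup k<\infty$. For $a=0$ it contains all packings by horocycles and hypercycles, hence the smooth surfaces of infinite type constructed in \cite{ZZ}.

\emph{Thurston's inequalities} state that
\[ \eta^I(T):=\pi|F_I|-\sum_{v\in I}T_v>0\qquad\text{for all finite non-empty } I\subset V . \]
They are necessary for realizability, and they are sufficient when $G$ is finite. When $G$ is infinite they are never sufficient: $T_v=\pi d_v/3$ satisfies them and is not realizable (Lemma \ref{lem:TB}). We therefore define the \emph{gap} of $T$ and the set of data with positive gap,
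\[ \gamma(T):=\inf_I\frac{\eta^I(T)}{|F_I|},\qquad \Omega_T:=\{T\in[0,\infty)^V\mid \gamma(T)>0\}. \]
The set $\Omega_T$ is convex, and it always contains $\Phi(\Omega_k)$.

\medskip\noindent\textbf{Problem.} \emph{On which triangulations is every $T\in\Omega_T$ realizable? When is the realization unique?}
\medskip

The answer is an isoperimetric condition on all subsets of $V$. For $I\subset B\subset V$ put
\[ \partial_BI:=F_I\cap F_{B\setminus I},\qquad h(B):=\inf_I\frac{|\partial_BI|}{|F_I|},\qquad h^*(G):=\sup_{B\ne\varnothing}h(B), \]
where $I$ runs over the finite non-empty subsets of $B$.

\begin{definition}
$G$ is \emph{supramenable} if $h^*(G)=0$. It is \emph{uniformly supramenable} if for every $\delta>0$ there is $R$ such that, whenever $o\in B\subset V$, some non-empty $I\subset B\cap N_R(o)$ satisfies $|\partial_BI|\le\delta|F_I|$.
\end{definition}

The name comes from Rosenblatt's notion for groups \cite{Ro}; see \cite{CGH} for metric spaces. Subexponential growth of $|F_{N_n(o)}|$ implies supramenability, and it implies uniform supramenability if it is uniform in $o$ (Remark \ref{rmk:growth}).

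\begin{theorem}\label{thm:exist}
Every $T\in\Omega_T$ is realizable if and only if $G$ is supramenable. More precisely, $T$ is realizable whenever $\gamma(T)>\pi h^*(G)$, and for each $\varepsilon<\pi h^*(G)/3$ there is a non-realizable $T>0$ with $\gamma(T)>\varepsilon$.
\end{theorem}

No degree bound is assumed here. Proposition \ref{prop:growth} allows the gap to decay, and contains the polynomial growth theorem of \cite{ZZ} in the case of triangulations. Rigidity of bounded packings needs no hypothesis on $G$ at all.

\begin{theorem}\label{thm:rigid}
If $k$ is a bounded packing and $k'$ is any packing with $\Phi(k)\le\Phi(k')$, then $k\le k'$. In particular $\Phi$ is injective on $\Omega_k$.
\end{theorem}

Our main result identifies the triangulations of bounded degree on which the whole finite theory survives. We give $\Omega_k$ and $\Omega_T$ the supremum norm.

\begin{theorem}\label{thm:main}
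If $G$ has bounded degree, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is uniformly supramenable.
\item[(b)] $\Phi(\Omega_k)=\Omega_T$.
\item[(c)] $\Phi:\Omega_k\to\Omega_T$ is a homeomorphism.
\end{enumerate}
When they hold, each $T\in\Omega_T$ has exactly one realization among all packings, bounded or not.
\end{theorem}

For finite $G$ and $a=0$, statement (c) is the homeomorphism theorem of \cite{HLTZZ}. Without supramenability, no system of linear inequalities can take the place of Thurston's.

\begin{theorem}\label{thm:fail}
Suppose that $G$ has bounded degree and is not supramenable.
\begin{enumerate}
\item[(a)] Some positive $T\in\Omega_T$ has both a bounded and an unbounded realization.
\item[(b)] There are finitely many bounded packings whose average curvature is not realizable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cover}
Let $G$ be a regular cover of a closed triangulated surface, with deck group $\Gamma$. Each of the following is equivalent to the supramenability of $\Gamma$: every $T\in\Omega_T$ is realizable; no $T\in\Omega_T$ has two realizations; $\Phi(\Omega_k)$ is convex.
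\end{corollary}

Thus the finite theorem holds on abelian and nilpotent covers. It fails on a cover whose deck group is the lamplighter group, which is amenable but contains a free semigroup of rank two.

For stationary data the gap can be removed altogether. Let $(G,T,o)$ be a unimodular random rooted triangulation with vertex marks $T\ge0$; the terminology is recalled in Section \ref{sec:uni}. For a covariant set $I\subset V$, the density of $F_I$ is $\rho(I):=\frac13\E\,|\{f\in F_I\mid o\in f\}|$.

\begin{theorem}\label{thm:uni}
Suppose $\E d_o<\infty$. Then $T$ is almost surely realizable if and only if
\begin{equation}\label{eq:uni}
\E[T_o\one_{o\in I}]<\pi\rho(I)\quad\text{for every covariant $I$ with }\mathbb P(o\in I)>0 .
\end{equation}
In that case exactly one realization is covariant. If $(G,T,o)$ is also hyperfinite, then almost surely there is no other realization.
\end{theorem}

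For $T\equiv2\pi$ and $I=V$, \eqref{eq:uni} is the condition $\E d_o>6$ of Angel-Hutchcroft-Nachmias-Ray \cite{AHNR}. The last assertion has a deterministic consequence. On an amenable regular cover of a closed triangulated surface of genus at least two, the lift of Thurston's packing is the only hyperbolic packing with all cone angles $2\pi$, even if incomplete metrics are allowed.

We do not obtain a criterion for arbitrary deterministic data of zero gap, and we do not treat overlapping circles or Euclidean background geometry.

\subsection{Combinatorial Ricci flow}
Let $G$ have bounded degree, and let $T\ge0$ be bounded. The combinatorial Ricci flow is
\begin{equation}\label{eq:flow}
\frac{dk_v}{dt}=-\big(\Phi_v(k)-T_v\big)\kappa_v,\qquad k(0)\in(0,\infty)^V .
\end{equation}
For $a=0$ this is the flow of \cite{HLTZZ,ZZ}. For $a=1$ it is the Chow-Luo flow $dr_v/dt=(\Phi_v-T_v)\sinh r_v$. It has a unique solution on $[0,\infty)$.

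\begin{theorem}\label{thm:conv}
Let $G$ be uniformly supramenable and $T\in\Omega_T$. For every initial value, the flow converges at each vertex to the unique realization of $T$.
\end{theorem}

The initial value may grow or decay arbitrarily fast. The next result also covers targets that are not realizable.

\begin{theorem}\label{thm:error}
Let $0<\inf k(0)\le\sup k(0)<\infty$. Then $\|\Phi(k(t))-T\|_\infty$ is non-increasing and tends to $\operatorname{dist}(T,\Phi(\Omega_k))$. The formula
\begin{equation}\label{eq:dist}
\operatorname{dist}(T,\Phi(\Omega_k))=\max\Big\{0,\ \sup_I\frac{-\eta^I(T)}{|I|}\Big\}
\end{equation}
holds for all bounded $T\ge0$ if and only if $G$ is uniformly supramenable.
\end{theorem}

\noindent\textbf{Organization.} Section \ref{sec:pre} collects the local properties of $\Phi$ and an iteration that replaces the variational principle. Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}. Section \ref{sec:real} solves the realization problem, Section \ref{sec:uni} treats unimodular data, and Section \ref{sec:flow} treats the flow. Appendix \ref{sec:app} contains the computations for a single triangle.

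\section{The hyperbolic circle packed surfaces}\label{sec:pre}
\subsection{Three-circle configuration}
Consider one face, with data $k=(k_1,k_2,k_3)\in[0,\infty)^3$. Up to isometry there is one configuration of mutually tangent generalized circles with geodesic curvatures $\kappa_1,\kappa_2,\kappa_3$ \cite{BHS,HLTZZ}. Put
\[ Q=\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1,\qquad A_i=\prod_{j\ne i}(\kappa_i+\kappa_j). \]
If $k_i>0$, the arc of the $i$-th circle between its points of tangency has length
\begin{equation}\label{eq:l}
l_i=\int_0^\infty\frac{ds}{\sqrt{1+Q+s}\,(A_i+s)} .
\end{equation}
Let $t_i=k_il_i$, and $t_i=0$ if $k_i=0$. This is the total geodesic curvature of the arc if $a=0$, and its inner angle if $a=1$. We compare it with
\[ \theta_i(k)=2\arctan\frac{k_i}{\sqrt{k_1k_2+k_2k_3+k_3k_1}}, \]
the angle of the Euclidean configuration with radii $1/k_j$. The functions $\theta_i$ are scale invariant, extend continuously to all $k\ne0$, and have sum $\pi$. We set $\theta_i(0)=0$.

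\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}
\item[(1)] $t_i$ is continuous and strictly increasing in $k_i$, and $l_i$ is non-increasing in each variable. Hence $t_i$ is non-increasing in $k_j$ for $j\ne i$.
\item[(2)] Let $\ell(A)=2+\log(1+1/A)$. Then $l_i\le\ell(A_i)$, and $l_i\ge c(M)\ell(A_i)$ on $[0,M]^3$, where $c(M)>0$.
\item[(3)] $t_i\le\theta_i$ and $t_1+t_2+t_3<\pi$. Given $M$ and $\lambda>1$, there is $c>0$ with $t_i(k)\ge(1+c)\,t_i(k/\lambda)$ on $[0,M]^3$.
\item[(4)] $t_i-\theta_i\to0$ uniformly as $\max k\to\infty$. There is a function $\omega(L)\to0$ as $L\to\infty$ with the following property: if $m=\max_{i\in J}k_i\ge L>1$ and $k_j\le m/L$ for all $j\notin J$, then $\sum_{i\in J}t_i\ge\pi-\omega(L)$.
\item[(5)] For $k>0$, the matrix $(\kappa_j\,\partial t_i/\partial k_j)$ is symmetric, with non-positive off-diagonal entries, positive row sums and diagonal entries at most $\pi$. The sum $t_1+t_2+t_3$ is strictly increasing in each variable on $[0,\infty)^3$.
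\end{enumerate}
\end{lemma}

Formula \eqref{eq:l} and the lemma are proved in Appendix \ref{sec:app}.

\subsection{Circle packed surfaces and Thurston's iteration}
Gluing the faces gives
\[ \Phi_v(k)=\sum_{f\ni v}t_v^f(k),\qquad \Theta_v(k):=\sum_{f\ni v}\theta_v^f(k). \]
Let $\tau(x)=t_1(x,0,0)$, which tends to $0$ with $x$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:upper}
\Phi_v(k)\le d_v\,\tau(k_v),\qquad \Phi_v(k)\le\Theta_v(k).
\end{equation}
Moreover, if $k'\ge k$ at $v$ and at its neighbors, and $k_v>0$, then
\begin{equation}\label{eq:ratio}
\Phi_v(k')\le\frac{k_v'}{k_v}\,\Phi_v(k).
\end{equation}
Since $\eta^I(\Phi(k))\ge\sum_{f\in F_I}(\pi-\sum_{v\in f}t_v^f)$, Thurston's inequalities are necessary. By compactness of $[0,M]^3$, the same estimate gives $\Phi(\Omega_k)\subset\Omega_T$.

We call $k$ a \emph{subsolution} on $W\subset V$ if $\Phi_v(k)\le T_v$ for all $v\in W$. The maximum of two subsolutions on $W$ is again one.

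\begin{lemma}\label{lem:blow}
Let packings $k^n$ converge pointwise to $x\in[0,\infty]^V$, and let $B=\{v\mid x_v=\infty\}$. Then $\sum_{v\in f\cap B}t_v^f(k^n)\to\pi$ for each $f\in F_B$. If $\limsup\Phi_v(k^n)\le T_v$ on $B$, then
\begin{equation}\label{eq:blow}
\eta^I(T)\le\pi|\partial_BI|\qquad\text{for all finite non-empty }I\subset B .
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lem:local}(3) and (4). Each face of $F_I\setminus\partial_BI$ satisfies $f\cap B\subset I$, so in the limit it contributes $\pi$ to $\sum_{v\in I}\Phi_v(k^n)$.
\end{proof}

Solutions will come from Thurston's iteration, started at zero. Monotone methods of this kind are classical for circle packings \cite{BS}; see also \cite{LHQS}. Fix $W\subset V$ and non-negative boundary values on $V\setminus W$, which are never changed. Put $k^0=0$ on $W$. For $v\in W$, let $k_v^{n+1}$ be the largest $y\in[0,n+1]$ with $\Phi_v(y;k^n)\le T_v$. Here $(y;k)$ denotes $k$ with its $v$-th entry replaced by $y$.

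\begin{lemma}\label{lem:iter}
The $k^n$ are subsolutions on $W$ and increase to a limit $x\in[0,\infty]^V$. If $x$ is finite, then $\Phi(x)=T$ on $W$. If a packing $k^+$ dominates the boundary values and $\Phi(k^+)\ge T$ on $W$, then $x\le k^+$.
\end{lemma}
\begin{proof}
If $k^n$ is a subsolution on $W$, then $k^{n+1}\ge k^n$, and so $\Phi_v(k^{n+1})\le\Phi_v(k^{n+1}_v;k^n)\le T_v$. This proves the first assertion by induction. If $x$ is finite, then $k_v^{n+1}<n+1$ for large $n$. Hence $\Phi_v(k_v^{n+1};k^n)=T_v$, and we pass to the limit. Finally, if $k^n\le k^+$ and $y>k_v^+$, then $\Phi_v(y;k^n)>\Phi_v(k^+)\ge T_v$. Thus $k^{n+1}\le k^+$.
\end{proof}

In particular $T$ is realizable whenever $T\le\Phi(k^+)$ for some $k^+$, as Zhao-Zhou \cite{ZZ} showed for $a=0$ by means of the flow.

\section{Rigidity of bounded packings}\label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
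Let $P=\{v\mid k_v>0\}$, which we may assume non-empty. Then $k'>0$ on $P$. We first show that $\lambda:=\sup_Pk_v/k_v'$ is finite. The constants $c,C>0$ depend only on $\sup k$.

For $v\in P$, Lemma \ref{lem:local}(2) and the inequality $A_i\ge k_i^2$ give
\[ c\,d_vk_v\le\Phi_v(k)\le\Phi_v(k')\le d_vk_v'\,\ell(k_v'^{\,2}). \]
Since $y\,\ell(y^2)\le C\sqrt y$ for $y\le1$ and $k$ is bounded, we get $k_v\le C\sqrt{k_v'}$ on $V$. Hence $\kappa_v\le C\sqrt{\kappa_v'}$, and so $A_i(k)^2\le CA_i(k')$ in every face. It follows that $\ell(A_i(k'))\le C\ell(A_i(k))$ at every corner whose vertex is in $P$. By Lemma \ref{lem:local}(2) again, $l_v^f(k')\le C\,l_v^f(k)$ at these corners. Therefore
\[ k_v\sum_{f\ni v}l_v^f(k)\le k_v'\sum_{f\ni v}l_v^f(k')\le Ck_v'\sum_{f\ni v}l_v^f(k), \]
and $\lambda\le C$.

Suppose $\lambda>1$. By Lemma \ref{lem:local}(3), $\Phi(k)\ge(1+c')\Phi(k/\lambda)$ for some $c'>0$. We have $k'\ge k/\lambda$ on $V$, and some $v\in P$ satisfies $k_v'<(1+c')k_v/\lambda$. Then \eqref{eq:ratio} gives
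\[ \Phi_v(k')<(1+c')\Phi_v(k/\lambda)\le\Phi_v(k), \]
a contradiction. Hence $\lambda\le1$.
\end{proof}

\section{The realization problem}\label{sec:real}
\subsection{Existence and supramenability}
For non-empty $B\subset V$ let $T^B=\Theta(\one_B)$. Thus $T^B$ vanishes outside $B$, and
\[ T_v^B=\sum_{f\ni v}\frac{\pi}{|f\cap B|}\qquad(v\in B). \]
A face meeting a finite set $I\subset B$ contributes $\pi|f\cap I|/|f\cap B|$ to the sum of $T^B$ over $I$. Hence
\begin{equation}\label{eq:TB}
\eta^I(T^B)\ge\frac\pi3|\partial_BI| .
\end{equation}

\begin{lemma}\label{lem:TB}
We have $\gamma(T^B)\ge\pi h(B)/3$, and no $T\ge T^B$ is realizable.
\end{lemma}
\begin{proof}
For finite $I\subset V$, apply \eqref{eq:TB} to $I\cap B$ and use $|F_{I\cap B}|\le|F_I|$. This gives $\sum_IT_v^B\le\pi(1-h(B)/3)|F_I|$, which is the first assertion.

Suppose $\Phi(k)\ge T^B$. Since $T_v^B\ge\pi d_v/3$ on $B$, \eqref{eq:upper} shows that $m=\inf_Bk$ is positive. By Lemma \ref{lem:local}(3) there is $c>0$ with
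\[ (1+c)\Phi(m\one_B)\le\Phi(2m\one_B)\le T^B . \]
Choose $v\in B$ with $k_v<(1+c)m$. As $k\ge m\one_B$, \eqref{eq:ratio} gives $\Phi_v(k)<T_v^B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Run the iteration with $W=V$. If $T$ is not realizable, then $B=\{x=\infty\}$ is non-empty. By \eqref{eq:blow}, $\gamma(T)\le\pi h(B)\le\pi h^*(G)$.

Conversely, let $\pi h(B)/3>\varepsilon$ and put $T_v=T_v^B+\xi d_v$ with $\xi>0$ small. Then $\gamma(T)\ge\pi h(B)/3-3\xi>\varepsilon$, and $T$ is not realizable.
\end{proof}

The gap may decay at a rate governed by volume growth.

\begin{proposition}\label{prop:growth}
Fix $o\in V$, and let $\gamma_n$ be the minimum of $\eta^I(T)/|F_I|$ over non-empty $I\subset N_n(o)$. If all $\gamma_n$ are positive and
\[ \liminf_{n\to\infty}\ |F_{N_n(o)}|\,\exp\Big(-\frac{\gamma_1+\dots+\gamma_n}{\pi}\Big)=0, \]
then $T$ is realizable.
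\end{proposition}
\begin{proof}
Otherwise let $B\ne\varnothing$ be as in the previous proof, and let $I_n=B\cap N_n(o)$. A face meeting $I_{n-1}$ lies in $N_n(o)$, so
\begin{equation}\label{eq:growth}
|\partial_BI_n|\le|F_{I_n}|-|F_{I_{n-1}}| .
\end{equation}
With \eqref{eq:blow} this gives $|F_{I_{n-1}}|\le e^{-\gamma_n/\pi}|F_{I_n}|$ once $I_n\ne\varnothing$. Multiplying these inequalities contradicts the hypothesis.
\end{proof}

\begin{remark}\label{rmk:growth}
If $|F_{N_n(o)}|=O(n^q)$, it suffices that $\gamma_n\ge C/n$ with $C>\pi q$, whereas \cite{ZZ} assumes $\gamma_n\ge\delta n^{\epsilon-1}$. The order $1/n$ is optimal. On the hexagonal triangulation $T^V\equiv2\pi$ is not realizable, and it has $\gamma_n\ge c/n$ by \eqref{eq:TB} and the planar isoperimetric inequality.

Inequality \eqref{eq:growth} also shows that if $o\in B$ and $|\partial_BI_n|>\delta|F_{I_n}|$ for $1\le n\le R$, then $|F_{N_R(o)}|\ge(1-\delta)^{-R}$. This proves the assertions about subexponential growth in the introduction.
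\end{remark}

\subsection{An interior estimate and the global homeomorphism}
In the rest of this section all degrees are at most $D$. The following estimate is a combinatorial analogue of the Keller-Osserman bound. It does not depend on boundary values.

\begin{proposition}\label{prop:KO}
Let $G$ be uniformly supramenable and $0<\varepsilon\le\pi$. There are $R=R(\varepsilon)$ and $M=M(\varepsilon)$ such that, if $\gamma(T)\ge\varepsilon$ and $k$ is a subsolution on $N_R(o)$, then $k_o<M$.
\end{proposition}
\begin{proof}
Let $R$ correspond to $\delta=\varepsilon/(3\pi)$, and choose $L>1$ with $\omega(L)\le\varepsilon/3$. Let $n$ be an upper bound for the size of all balls of radius $R+1$, and put $M=L^n$.

Suppose $k_o\ge M$. Then one of the $n$ intervals $[L^j,L^{j+1})$, $0\le j<n$, contains no value of $k$ on $N_{R+1}(o)$. For this $j$ let
\[ B=\{v\in N_{R+1}(o)\mid k_v\ge L^{j+1}\}, \]
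and choose a non-empty $I\subset B\cap N_R(o)$ with $|\partial_BI|\le\delta|F_I|$. If $f\in F_I\setminus\partial_BI$, then every vertex $w\in f\setminus I$ lies in $N_{R+1}(o)\setminus B$, so $k_w<L^j$. Lemma \ref{lem:local}(4) now gives
\[ \sum_{v\in I}T_v\ge\sum_{v\in I}\Phi_v(k)\ge(1-\delta)\Big(\pi-\frac\varepsilon3\Big)|F_I|\ge\Big(\pi-\frac{2\varepsilon}3\Big)|F_I| . \]
This contradicts $\gamma(T)\ge\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:far}
If $G$ is not uniformly supramenable, some $T\in\Omega_T$ has positive distance from $\Phi(\Omega_k)$.
\end{proposition}
\begin{proof}
There are $\delta>0$ and pairs $o_n\in B_n\subset V$ such that $|\partial_{B_n}I|\ge\delta|F_I|$ for all $I\subset U_n:=B_n\cap N_n(o_n)$. We may assume that $o_n$ leaves every finite set. Indeed, if $o_n$ is constant along a subsequence, then a pointwise limit $B$ of the corresponding $B_n$ has $h(B)\ge\delta$. Such a set is infinite, so we may take $B_n=B$ and distinct points $o_n\in B$. After passing to a subsequence and decreasing the radii, we may also assume that the balls $N_{n+1}(o_n)$ are disjoint.

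Let $c=\pi\delta/18$. Put $T_v=T_v^{B_n}+cd_v$ for $v\in U_n$, and $T_v=cd_v$ at all other vertices. The sets $F_{U_n}$ are disjoint, so \eqref{eq:TB} gives $\gamma(T)\ge\pi\delta/3-3c>0$.

Suppose that $k$ is bounded and $\|\Phi(k)-T\|_\infty\le c$. Then $\Phi_v(k)\ge2c$ everywhere, so $\inf k>0$ by \eqref{eq:upper}. Also $\Phi_v(k)\ge T_v^{B_n}+2c$ on $U_n$.

Let $\lambda=1+c/(\pi D)$. We claim that each $v\in U_n$ has a neighbor $w\in B_n$ with $k_w<k_v/\lambda$. If not, \eqref{eq:ratio} and \eqref{eq:upper} would give
\[ \Phi_v(k)\le\lambda\,\Phi_v\big((k_v/\lambda)\one_{B_n}\big)\le\lambda T_v^{B_n}\le T_v^{B_n}+c . \]
Starting at $o_n$, we can take $n$ such steps. Hence $\sup k\ge\lambda^n\inf k$ for every $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (c) implies (b), and (b) implies (a) by Proposition \ref{prop:far}.

Assume (a), and let $T\in\Omega_T$. A realization exists by Theorem \ref{thm:exist}. Every realization is bounded by Proposition \ref{prop:KO}, so there is only one by Theorem \ref{thm:rigid}. Thus $\Phi:\Omega_k\to\Omega_T$ is bijective. It is continuous because $t_i$ is uniformly continuous on bounded sets.

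To see that the inverse is continuous, let $\Phi(k^n)\to\Phi(k)$ uniformly. Since $\gamma$ is $1$-Lipschitz, Proposition \ref{prop:KO} bounds the $k^n$ uniformly. Suppose that $|k^n_{v_n}-k_{v_n}|\ge c>0$ along a subsequence. The degrees are bounded, so along a further subsequence the rooted triangulations $(G,v_n)$, marked by $k^n$ and $k$, converge on balls of every radius. The limit is a triangulation with two different bounded packings of equal curvature. This contradicts Theorem \ref{thm:rigid}.
\end{proof}

\subsection{Non-supramenable triangulations}
Suppose $h(B)>0$. Replacing $B$ by a component of the subgraph that it induces does not decrease $h$, so we take $B$ connected. It is infinite.

\begin{lemma}\label{lem:phi}
There are $\beta>0$ and a function $\varphi:B\to\mathbb R$, unbounded below, such that $|\varphi_v-\varphi_w|\le1$ for adjacent $v,w\in B$, and
\[ \Theta_v(e^{\varphi}\one_B)\ge T_v^B+\beta,\qquad \Theta_v(e^{-\varphi}\one_B)\le T_v^B-\beta\qquad(v\in B). \]
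\end{lemma}
\begin{proof}
The derivative of $\theta_1$ with respect to $\log k_2$ is $-1/(2\sqrt3)$ at $(1,1,1)$ and $-1/2$ at $(1,1,0)$. Hence, if $\psi:B\to\mathbb R$ has bounded differences along edges, scale invariance and Taylor's formula give
\begin{equation}\label{eq:taylor}
\Theta_v(e^{\alpha\psi}\one_B)=T_v^B+\alpha\,\cL\psi(v)+O(\alpha^2),\qquad \cL\psi(v)=\sum_{w\in B,\,w\sim v}c_{vw}(\psi_v-\psi_w),
\end{equation}
uniformly in $v\in B$. The weights satisfy $c_{vw}=c_{wv}\in[1/\sqrt3,1]$.

A finite set $I\subset B$ is joined to $B\setminus I$ by at least $|\partial_BI|/2\ge h(B)|I|/2$ edges. By the discrete Cheeger inequality \cite{Do}, the Laplacian of a bounded degree graph with this property has a spectral gap. So the spectrum of $\cL$ on $\ell^2(B)$ lies in $[2\nu,2D]$ for some $\nu>0$. Fix $o\in B$ and let
\[ g=(\cL-\nu)^{-1}\one_{\{o\}}=\sum_{j\ge0}\frac{(2D-\cL)^j\one_{\{o\}}}{(2D-\nu)^{j+1}} . \]
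The matrix $2D-\cL$ has non-negative entries and $B$ is connected, so $g>0$. Since $\cL g\ge\nu g>0$, we have $g_w\le2Dg_v$ for adjacent $v,w\in B$. Thus $\psi=\log g$ has bounded differences. It is unbounded below because $g\in\ell^2(B)$. Finally,
\[ \cL\psi(v)=-\sum_wc_{vw}\log\frac{g_w}{g_v}\ge\sum_wc_{vw}\Big(1-\frac{g_w}{g_v}\Big)=\frac{\cL g(v)}{g_v}\ge\nu . \]
By \eqref{eq:taylor}, we may take $\varphi=\alpha\psi$ and $\beta=\alpha\nu/2$ with $\alpha>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
For a bounded function $\psi:B\to[0,\infty)$, let $k[\psi,M]$ equal $Me^\psi$ on $B$ and $1$ elsewhere. By Lemma \ref{lem:local}(4) and the continuity of $\theta_i$,
\begin{equation}\label{eq:scale}
\Phi_v(k[\psi,M])\to\Theta_v(e^\psi\one_B)\quad\text{as }M\to\infty,\text{ uniformly in }v\in B .
\end{equation}

(a) Choose $M\ge1$ so that $k^+=k[0,M]$ satisfies $\Phi(k^+)\ge T^B-\beta$ on $B$. Let $k=e^{-\varphi}$ on $B$ and $k=\xi$ elsewhere, where $\xi>0$ and $\tau(\xi)\le t_1(1,M,M)$. This packing is unbounded, and $T=\Phi(k)$ is positive. For $v\in B$,
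\[ T_v\le\Phi_v(e^{-\varphi}\one_B)\le T_v^B-\beta\le\Phi_v(k^+). \]
For $v\notin B$ we have $T_v\le d_v\tau(\xi)\le\Phi_v(k^+)$. By Lemma \ref{lem:iter}, $T$ has a realization below $k^+$. This realization is bounded, so $T\in\Omega_T$.

(b) Let $m$ be a large integer. For $1\le j\le m$, let $\psi^j\in[0,m)^B$ be the residue of $\varphi+j$ modulo $m$. Fix $v\in B$. For $m-2$ values of $j$ we have $\psi_v^j\in[1,m-1)$. For these $j$, the function $\psi^j-\varphi$ is constant on $v$ and its neighbors in $B$, and therefore $\Theta_v(e^{\psi^j}\one_B)\ge T_v^B+\beta$. By \eqref{eq:scale}, for $M$ large and all $v\in B$,
\[ \frac1m\sum_{j=1}^m\Phi_v(k[\psi^j,M])\ge\Big(1-\frac2m\Big)\Big(T_v^B+\frac\beta2\Big). \]
Since $T_v^B\le\pi D$, the right side is at least $T_v^B$ if $m$ is large enough. By Lemma \ref{lem:TB}, the average is not realizable.
\end{proof}

\subsection{Regular covers}
\begin{proof}[Proof of Corollary \ref{cor:cover}]
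If $G$ is not uniformly supramenable, then the points $o_n$ in the proof of Proposition \ref{prop:far} can be translated into a finite set. A limit of the translated sets $B_n$ then has $h>0$. So the two forms of supramenability coincide for $G$. By Theorems \ref{thm:exist}, \ref{thm:main} and \ref{thm:fail}, it remains to show that $G$ is supramenable exactly when $\Gamma$ is.

This is a standard argument; compare \cite{CGH}. The group $\Gamma$ is not supramenable exactly when it has a non-empty paradoxical subset \cite{Ro,KMR}. Identify $\Gamma$ with an orbit in $V$. The condition then says that some non-empty $A\subset\Gamma$ admits two injections $A\to A$ with disjoint images that move points a bounded distance.

Suppose $h(B)>0$. Then $|B\cap N_R(I)|\ge(1+c)^R|I|$ for some $c>0$, all $R$, and all finite $I\subset B$. Let $A$ be the image of $B$ under a map $V\to\Gamma$ that moves points a bounded distance. This map has bounded multiplicity. So for some $R$, we have $|A\cap N_R(J)|\ge2|J|$ for all finite $J\subset A$. Hall's marriage theorem provides the two injections.

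Conversely, suppose that two such injections move points at most $R$, and let $B=N_R(A)$. Take a finite $I\subset B$, and put $J=I\cap A$. Every point of $I$ is joined to $A$ by a path in $B$ of length at most $R$. This path either ends in $J$ or uses an edge of a face of $\partial_BI$. Hence $|I|\le C(|J|+|\partial_BI|)$. At least $|J|$ of the $2|J|$ images of $J$ lie outside $I$, and each is joined to $J$ by a path in $B$ of length at most $R$. Hence $|J|\le C|\partial_BI|$. Thus $h(B)>0$.
\end{proof}

\section{Unimodular random triangulations}\label{sec:uni}
We follow \cite{AL}. A function of vertices or corners, or a set of vertices, is \emph{covariant} if it is a Borel function of the isomorphism class of the marked triangulation rooted at that vertex or corner. The triple $(G,T,o)$ is \emph{unimodular} if
\[ \E\sum_v m(o,v)=\E\sum_v m(v,o) \]
for every covariant function $m\ge0$ of pairs of vertices. Two consequences are used below. A covariant set that almost surely misses $o$ is almost surely empty. Also, for a covariant function $y\ge0$ of corners,
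\begin{equation}\label{eq:mtp}
\E\sum_{f\ni o}y(o,f)=\frac13\,\E\sum_{f\ni o}\sum_{v\in f}y(v,f).
\end{equation}
To see this, send mass $y(v,f)/3$ from $v$ to each vertex of $f$.

The triple is \emph{hyperfinite} if the following holds for every $\delta>0$. After adding further random marks, preserving unimodularity, there is a covariant partition of $V$ into finite sets such that the expected number of faces at $o$ that are not contained in one part is less than $\delta$. Periodic data on an amenable regular cover, rooted at a uniformly chosen orbit, are unimodular and hyperfinite \cite[Section 8]{AL}.

\begin{proof}[Proof of Theorem \ref{thm:uni}]
\emph{Existence.} Run the iteration with $W=V$. The iterates $k^n$, their limit $k$, and the set $B=\{k=\infty\}$ are covariant. By Lemma \ref{lem:iter}, $T$ is realizable exactly when $B=\varnothing$. By \eqref{eq:mtp}, Lemma \ref{lem:blow} and dominated convergence,
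\[ \E[T_o\one_{o\in B}]\ge\E[\Phi_o(k^n)\one_{o\in B}]=\frac13\,\E\sum_{f\ni o}\sum_{v\in f\cap B}t_v^f(k^n)\longrightarrow\pi\rho(B). \]
So \eqref{eq:uni} forces $B=\varnothing$ almost surely.

Conversely, if $B=\varnothing$ almost surely, then $k$ is a covariant realization, and
\[ \E[T_o\one_{o\in I}]=\frac13\,\E\sum_{f\ni o}\sum_{v\in f\cap I}t_v^f(k). \]
The inner sum is less than $\pi$ if $f\in F_I$, and is zero otherwise. This gives \eqref{eq:uni}.

\emph{Covariant uniqueness.} Let $x$ be a covariant packing with $x\ge k$ and $\Phi(x)\le T$. By \eqref{eq:mtp},
\[ \E\sum_{f\ni o}\sum_{v\in f}t_v^f(x)\le\E\sum_{f\ni o}\sum_{v\in f}t_v^f(k)<\infty . \]
The last assertion of Lemma \ref{lem:local}(5) now gives $x=k$ almost surely. This applies to every covariant realization, since every realization dominates $k$ by Lemma \ref{lem:iter}.

\emph{The hyperfinite case.} Define
\[ x_v=\lim_{n\to\infty}\ \sup\{k_v'\mid k'\text{ is a subsolution on }N_n(o)\}\in[0,\infty]. \]
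The limit is decreasing and does not depend on $o$. Each supremum is Borel in $T$, since the set on which it exceeds a given number is the projection of a $\sigma$-compact set. So $x$ is covariant, and it dominates every realization.

Taking maxima of finitely many subsolutions, we find subsolutions on $N_n(o)$ that converge pointwise to $x$. Hence \eqref{eq:blow} holds for $B'=\{x=\infty\}$. Take a partition as in the definition of hyperfiniteness, and apply \eqref{eq:blow} to $P\cap B'$ for each part $P$ that meets $B'$. This gives
\[ \sum_{v\in P\cap B'}T_v\ge\pi\,|\{f\in F_{B'}\mid f\subset P\}|=\frac\pi3\sum_{v\in P}|\{f\in F_{B'}\mid v\in f\subset P\}| . \]
By unimodularity, averaging a covariant function over the part containing $o$ preserves its expectation. Therefore $\E[T_o\one_{o\in B'}]\ge\pi\rho(B')-\pi\delta/3$ for every $\delta>0$. By \eqref{eq:uni}, $B'$ is almost surely empty.

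Thus $x$ is a covariant packing with $x\ge k$ and $\Phi(x)\le T$, so $x=k$. Every realization lies between $k$ and $x$.
\end{proof}

\section{Combinatorial Ricci flow with prescribed curvatures}\label{sec:flow}
Let all degrees be at most $D$, and put $\Lambda=\pi D$. We use the variable $u_v=\log k_v$ if $a=0$, and $u_v=\operatorname{arsinh}k_v$ if $a=1$. Regarding $\Phi$ as a function of $u$, the flow becomes
\[ \dot u=T-\Phi(u). \]
Call a matrix $J$ \emph{admissible} if $J_{vw}\le0$ for $v\sim w$, $J_{vw}=0$ for distinct non-adjacent $v,w$, its row sums are non-negative, and $J_{vv}\le\Lambda$. By Lemma \ref{lem:local}(5), the Jacobian of $\Phi$ is admissible. Integrating it along a segment gives $\Phi(u)-\Phi(\tilde u)=J(u-\tilde u)$ with $J$ admissible.

In particular, the vector field is bounded and Lipschitz in the supremum norm. Picard's theorem, applied to $u-u(0)\in\ell^\infty(V)$, gives a unique global solution, as in \cite{GHZ,ZZ}. When $a=1$ the solution stays positive, because $\Phi_v\le Ck_v$.

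\begin{lemma}\label{lem:max}
Let $W\subset V$, let $C\ge0$, and let $J(t)$ be admissible. Suppose that $z_v(t)$, $0\le t\le t_1$, is defined on $W$ and its neighbors, is uniformly bounded, and is Lipschitz in $t$. Suppose that $\dot z_v\le-(Jz)_v$ on $W$ for almost every $t$, and that $z\le C$ at $t=0$ and outside $W$. Then $z\le C$.
\end{lemma}
\begin{proof}
Put $y(t)=\sup_v(z_v(t)-C)^+$. The matrix $\Lambda-J$ has non-negative entries and row sums at most $\Lambda$. Hence $\frac d{dt}\big(e^{\Lambda t}(z_v-C)\big)\le\Lambda e^{\Lambda t}y$ for $v\in W$. Therefore $e^{\Lambda t}y(t)\le\Lambda\int_0^te^{\Lambda s}y(s)\,ds$, and Gronwall's inequality gives $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\xi=\gamma(T)/2$, so that $\gamma(T+\xi)\ge\xi$. Let $R=R(\xi)$ and $M=M(\xi)$ be given by Proposition \ref{prop:KO}. We first show that $\limsup_{t\to\infty}k_o(t)\le M$ for every vertex $o$.

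Put $W=N_R(o)$. For $H>0$, run the iteration on $W$ with target $T+\xi$ and boundary values $H$. Its blow-up set $B$ is finite, so it is empty: otherwise \eqref{eq:blow} with $I=B$ would give $\eta^B(T+\xi)\le0$. We obtain a packing $k^H$ with $\Phi(k^H)=T+\xi$ on $W$, and $k_o^H<M$. By \eqref{eq:upper}, $k^H$ has a positive lower bound on $W$ that is independent of $H$. So there is $A\ge0$, independent of $H$, with $u(0)\le u^H+A$ on $W$.

Fix $t_1\ge A/\xi$. Choose $H$ larger than all values of $k(t)$ on $N_{R+1}(o)$ for $t\le t_1$, and put
\[ \bar u(t)=u^H+(A-\xi t)^+ . \]
Since row sums are non-negative, $\Phi(\bar u)\ge T+\xi$ on $W$. Hence, on $W$,
\[ \frac d{dt}(u-\bar u)\le T+\xi-\Phi(u)\le\Phi(\bar u)-\Phi(u)=-J(u-\bar u). \]
Lemma \ref{lem:max} gives $k_o(t_1)\le k_o^H<M$, as claimed.

Now let $\overline k=\limsup k(t)$ and $\underline k=\liminf k(t)$, taken at each vertex. Both are bounded packings. If $T_v>0$, then $\underline k_v>0$, because $k_v$ increases whenever $D\tau(k_v)<T_v$.

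Suppose $\overline k_v>0$. As $k_v(t)$ is bounded and $C^1$, there are times $t_n\to\infty$ with $k_v(t_n)\to\overline k_v$ and $\dot k_v(t_n)\to0$. By \eqref{eq:flow}, $\Phi_v(k(t_n))\to T_v$. At the neighbors of $v$, all limit points of $k(t_n)$ are at most $\overline k$. Hence $\Phi_v(\overline k)\le T_v$. This inequality is trivial if $\overline k_v=0$. In the same way $\Phi_v(\underline k)\ge T_v$, which is trivial if $T_v=0$.

Thus $\Phi(\overline k)\le T\le\Phi(\underline k)$. Theorem \ref{thm:rigid} gives $\overline k=\underline k$, and this packing realizes $T$.
\end{proof}

The next proof adapts an argument for averaged non-expansive maps due to Baillon-Bruck-Reich \cite{BBR}.

\begin{proof}[Proof of Theorem \ref{thm:error}]
The velocity $w=T-\Phi(u)$ is bounded and satisfies $\dot w=-Jw$ with $J$ admissible. By Lemma \ref{lem:max}, $\|w(t)\|_\infty$ decreases to some $\sigma\ge0$. Each $k(t)$ is bounded, so $\sigma\ge\operatorname{dist}(T,\Phi(\Omega_k))$.

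For the reverse inequality, take $k^*\in\Omega_k$ with $\inf k^*>0$, and put $\sigma^*=\|\Phi(k^*)-T\|_\infty$. Such packings are dense in $\Omega_k$, so it suffices to prove $\sigma\le\sigma^*$. Apply Lemma \ref{lem:max} to $\pm(u(t)-u^*)-\sigma^*t$, and then to $\pm(u(t+N)-u(t))$. For all $s,N\ge0$ we get
\begin{equation}\label{eq:speed}
\|u(s+N)-u(s)\|_\infty\le\|u(N)-u(0)\|_\infty\le2\|u(0)-u^*\|_\infty+\sigma^*N .
\end{equation}

Fix $N$ and $\xi>0$. Choose $s$ with $\|w(s)\|_\infty\le\sigma+\xi$, and then $v$ with $|w_v(s+N)|\ge\sigma-\xi$. Replacing $w$ by $-w$ if necessary, assume $w_v(s+N)\ge\sigma-\xi$. For $t\ge s$, the function $z=\sigma+\xi-w$ is non-negative, and
\[ \dot z_v=(Jw)_v\ge-(Jz)_v\ge-\Lambda z_v . \]
So $z_v\le2\xi e^{\Lambda N}$ on $[s,s+N]$. Integrating $w_v$ over this interval gives
\[ |u_v(s+N)-u_v(s)|\ge N(\sigma-2\xi e^{\Lambda N}). \]
Combine this with \eqref{eq:speed}, let $\xi\to0$, and then let $N\to\infty$. We obtain $\sigma\le\sigma^*$.

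It remains to discuss \eqref{eq:dist}. Denote its right side by $b$. Thurston's inequalities show that the distance is always at least $b$. For $\xi>0$ put $T'=(T-b-\xi)^+$. Given a finite set $I$, let $I'=\{v\in I\mid T_v'>0\}$. Then
\[ \sum_{v\in I}T_v'=\sum_{v\in I'}T_v-(b+\xi)|I'|\le\pi|F_{I'}|-\xi|I'|\le\Big(\pi-\frac\xi D\Big)|F_{I'}| . \]
So $T'\in\Omega_T$ for small $\xi$, and $\|T'-T\|_\infty\le b+\xi$. If $G$ is uniformly supramenable, Theorem \ref{thm:main} gives \eqref{eq:dist}. If it is not, \eqref{eq:dist} fails for the vector in Proposition \ref{prop:far}.
\end{proof}

\appendix
\section{Hyperbolic calculations}\label{sec:app}
The circle through the three points of tangency has geodesic curvature $p=\sqrt{1+Q}$. With $b=\sqrt{|\kappa_i^2-1|}$, the length $l_i$ equals
\[ \frac2b\operatorname{arccot}\frac pb,\qquad\frac2p,\qquad\frac2b\operatorname{arcoth}\frac pb \]
when $\kappa_i>1$, $\kappa_i=1$ and $0<\kappa_i<1$, respectively. These formulas are in \cite{BHS,HLTZZ}, and they extend by continuity to degenerated triangles \cite{HLTZZ}. In all three cases
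\begin{equation}\label{eq:ly}
l_i=2\int_p^\infty\frac{dy}{y^2+\kappa_i^2-1}.
\end{equation}
Since $p^2+\kappa_i^2-1=A_i$, the substitution $y^2=p^2+s$ gives \eqref{eq:l}.

\begin{proof}[Proof of Lemma \ref{lem:local}]
(2) The part of \eqref{eq:l} over $[1,\infty)$ is at most $2$. The part over $[0,1]$ lies between $(2+Q)^{-1/2}\log(1+1/A_i)$ and $\log(1+1/A_i)$. On $[0,M]^3$ both $Q$ and $A_i$ are bounded, which gives the lower bound.

(3) For $\mu\ge0$, form $Q^\mu$ and $A_i^\mu$ from the numbers $\sqrt{k_j^2+a\mu}$. For $k_i>0$ put
\[ t_i^\mu(k)=k_i\int_0^\infty\frac{ds}{\sqrt{\mu+Q^\mu+s}\,(A_i^\mu+s)}, \]
and put $t_i^\mu(k)=0$ if $k_i=0$. Rescaling $s$ shows that $t_i(\lambda k)=t_i^{1/\lambda^2}(k)$, and direct integration shows that $t_i^0=\theta_i$. If $k_i>0$, then $t_i^\mu$ is strictly decreasing in $\mu$. Hence
\begin{equation}\label{eq:mono}
t_i(k)<t_i(\lambda k)<\theta_i(k)\qquad(\lambda>1,\ k_i>0).
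\end{equation}
This proves the first two assertions.

The integrand of $t_i(k/\lambda)=t_i^{\lambda^2}(k)$ is at most that of $t_i(k)$ multiplied by
\[ \Big(\frac{1+Q+s}{\lambda^2+Q+s}\Big)^{1/2}. \]
For $k\in[0,M]^3$ and $s\le1$, this factor is at most a constant less than $1$. By the proof of (2), the interval $[0,1]$ carries a fraction of the integral that is bounded below. This proves the last assertion.

(1) The monotonicity of $l_i$ is clear from \eqref{eq:l}. Continuity is clear where $k_i>0$, and at $k_i=0$ it follows from $t_i\le k_i\ell(k_i^2)$. For $\lambda>1$ and $k_1>0$ we have $t_1(\lambda k_1,k_2,k_3)\ge t_1(\lambda k)>t_1(k)$ by \eqref{eq:mono}.

(4) On the compact set $\{\max k=1\}$, the continuous functions $t_i^\mu$ increase to the continuous function $\theta_i$ as $\mu\downarrow0$. By Dini's theorem the convergence is uniform, which is the first assertion. For $j\notin J$ we have $k_1k_2+k_2k_3+k_3k_1\ge mk_j$, so $\theta_j\le2\sqrt{k_j/m}\le2/\sqrt L$. We may therefore take
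\[ \omega(L)=\frac4{\sqrt L}+\sup_{\max k\ge L}\ \sum_i(\theta_i-t_i)(k). \]

(5) Regard $l_i$ as a function of $\kappa$. For $j\ne i$, \eqref{eq:ly} gives $\partial l_i/\partial\kappa_j=-1/((\kappa_i+\kappa_j)p)$. Since $\kappa_j\,\partial/\partial k_j=k_j\,\partial/\partial\kappa_j$, we get
\[ \kappa_j\frac{\partial t_i}{\partial k_j}=-\frac{k_ik_j}{(\kappa_i+\kappa_j)p}, \]
which is symmetric and non-positive. The diagonal entry is $\kappa_il_i+k_i^2\,\partial l_i/\partial\kappa_i\le\kappa_il_i$. This is less than $\pi$, by (3) for $a=0$ at the point $\kappa$.

Because $k\le\kappa$ and $\partial l_i/\partial\kappa_j\le0$, the $i$-th row sum is at least
\[ \kappa_i\Big(l_i+\sum_j\kappa_j\frac{\partial l_i}{\partial\kappa_j}\Big)=\kappa_i\,\frac d{d\lambda}\Big|_{\lambda=1}\lambda\,l_i(\lambda\kappa)=\kappa_i\int_0^\infty\frac{ds}{(1+Q+s)^{3/2}(A_i+s)}>0 . \]
This computation needs only $k_i>0$. By symmetry, the row sum equals $\kappa_i\,\partial(t_1+t_2+t_3)/\partial k_i$, and the last assertion follows by continuity.
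\end{proof}

\end{document}
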